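\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cov}{\textnormal{Cov}}
\newcommand{\Cube}{\textnormal{Cube}}
\newcommand{\Rhomb}{\textnormal{Rhomb}}
\newcommand{\SRhomb}{\textnormal{S-Rhomb}}
\newcommand{\SDel}{\textnormal{S-Del}}

\title{Modeling the multicover bifiltration without nerves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $k$-fold covers of the balls of radius $r$ around a finite set $A\subset\R^d$ make up the \emph{multicover bifiltration} of $A$. Corbet, Kerber, Lesnick, and Osang proved that it is weakly equivalent to a bifiltration of the \emph{rhomboid tiling}, by way of a mapping telescope, two further combinatorial models, and three applications of the Persistent Nerve Theorem. We give a short direct proof. Viewing the rhomboids as faces of the cube $[0,1]^A$, we write down a single map from the tiling to $\R^d$ and, for each $r$ and $k$, a homotopy inverse of its restriction. The verification uses only convexity and compactness. The equivalences for their sliced and simplicial models follow in a few more lines.
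\end{abstract}

\section{Introduction}

Fix a set $A\subset\R^d$ of $n\geq 1$ points, the \emph{sites}. Given a radius $r\geq 0$ and $k\in\N=\{0,1,2,\dots\}$, the \emph{$k$-fold cover} is
\[
\Cov_{r,k}:=\{x\in\R^d \mid \text{at least $k$ sites $a$ satisfy } \|x-a\|\leq r\}.
\]
These spaces increase with $r$ and decrease with $k$, and together they constitute the \emph{multicover bifiltration} $\Cov$.

The main theorem of Corbet, Kerber, Lesnick, and Osang~\cite{CKLO} says that, for sites in general position, $\Cov$ is weakly equivalent to the \emph{rhomboid bifiltration} $\Rhomb$, a bifiltered polyhedral complex in $\R^{d+1}$ with $O(n^{d+1})$ cells. This paper gives an elementary and self-contained proof of that theorem.

\subsection{Motivation and prior work}

The multicover bifiltration is of interest in data analysis because it is robust to outliers~\cite{BL}, but to compute with it one needs a finite model. The first such model was Sheehy's subdivision-\v Cech bifiltration~\cite{BL,CGS,Sheehy}, whose size is exponential in $n$. Edelsbrunner and Osang introduced the rhomboid tiling, used it to compute the persistence of $\Cov$ with one parameter fixed~\cite{EO}, and gave an algorithm to construct it~\cite{EO2}. The theorem of~\cite{CKLO} is what allows the tiling to be used for both parameters at once.

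The proof in~\cite{CKLO} has three stages. The first replaces $\Cov$ by a bifiltration of mapping telescopes and applies the Persistent Nerve Theorem, arriving at a simplicial bifiltration $\SDel$. The second compares $\SDel$ with a sliced tiling $\SRhomb$, using a correspondence between their cells and two more applications of that theorem. The third retracts $\SRhomb$ onto $\Rhomb$. The outcome is a zigzag of eight maps, not counting isomorphisms. Later work has treated Dowker models~\cite{HS} and sparse approximations~\cite{Alonso}, but we know of no other proof for the rhomboid bifiltration.

In method, the closest work is the proof of the nerve theorem for closed convex covers by Bauer, Kerber, Roll, and Rolle~\cite{BKRR}. Like Bendich et al.~\cite{BCEHM}, they map a subdivided nerve to the covered space by interpolating between points chosen in the intersections. For the offset filtration, they make this map natural by choosing each point at the radius where the intersection first appears. We borrow both ideas, as well as the standard device of thickening closed sets slightly to obtain a map in the other direction. It is also classical to view a tiling by parallelepipeds as the projection of a subcomplex of a cube; see~\cite{Ziegler}.

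\subsection{Contributions}

We construct a map $\Rhomb\to\Cov$ that commutes with all inclusions and is a homotopy equivalence at every $(r,k)$ (Theorem~\ref{thm:main}). This is slightly stronger than the statement in~\cite{CKLO}, since no zigzag is needed.

The difficulty addressed in~\cite{CKLO} is that the Voronoi decompositions of different orders $k$ are not nested. We avoid it by using one coordinate per site, so that $\Cov$ is never decomposed. In these coordinates, $k$ only counts entries equal to $1$, and the homotopy inverse sends a point $x$ to a blurred indicator function of the ball of radius $r$ around $x$. None of our maps or homotopies depends on $k$.

All of the topology is in Section~\ref{sec:cube}, which relies on no nerve theorem or other result from homotopy theory. Section~\ref{sec:tiling} checks that the change of coordinates is a homeomorphism, which completes the proof. Sections~\ref{sec:slicing} and~\ref{sec:sdel} then recover the equivalences of~\cite{CKLO} for $\SRhomb$ and $\SDel$ as consequences. We do not revisit the truncations, algorithms, or experiments of that paper.

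\section{Background}

\subsection{Filtrations}

By a \emph{bifiltration} we mean a family of spaces $X_{r,k}$, for $r\geq 0$ and $k\in\N$, that is nested increasingly in $r$ and decreasingly in $k$. An \emph{objectwise homotopy equivalence} $X\to Y$ consists of homotopy equivalences $X_{r,k}\to Y_{r,k}$ commuting with the inclusions. Their homotopy inverses need not commute with the inclusions. Two bifiltrations are \emph{weakly equivalent} if a finite zigzag of objectwise homotopy equivalences joins them.

\subsection{The cube}

We identify a subset of $A$ with its indicator vector, a vertex of the cube $[0,1]^A$. The smallest face of the cube containing a point $y$ is
\[
F(y):=\{z\in[0,1]^A \mid z_a=y_a \text{ whenever } y_a\in\{0,1\}\}.
\]
We write $y\vee z$ for the coordinatewise maximum, and $[t]:=\min(1,\max(0,t))$ for the truncation of a real number $t$ to the unit interval.

\section{A cubical bifiltration}\label{sec:cube}

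In this section the sites need not be in general position. For $y\in[0,1]^A$ and $r\geq 0$, let $V_r(y)$ be the set of all $x\in\R^d$ such that
\begin{equation}\label{eq:V}
\begin{aligned}
\|x-a\|&\leq r &&\text{for all sites $a$ with } y_a>0,\\
\|x-a\|&\leq \|x-b\| &&\text{for all sites $a,b$ with } y_a>0 \text{ and } y_b<1.
\end{aligned}
\end{equation}
This set is an intersection of balls and half-spaces, so it is convex. It depends on $y$ only through $F(y)$, and passing to a smaller face only removes inequalities:
\begin{equation}\label{eq:face}
z\in F(y)\quad\Longrightarrow\quad V_r(y)\subseteq V_r(z).
\end{equation}
We define
\begin{align*}
\Cube_r&:=\{y\in[0,1]^A\mid V_r(y)\neq\emptyset\},\\
\Cube_{r,k}&:=\{y\in\Cube_r\mid \text{at least $k$ coordinates of $y$ equal } 1\}.
\end{align*}
By~\eqref{eq:face}, each of these sets contains $F(y)$ whenever it contains $y$. The spaces $\Cube_{r,k}$ form a bifiltration $\Cube$. We will see in Section~\ref{sec:tiling} that it is just $\Rhomb$ in different coordinates.

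Membership in $\Cube_r$ tolerates a small error. Let $V^\eps_r(y)$ be defined like $V_r(y)$, with $\eps$ added to the right side of every inequality in~\eqref{eq:V}.

\begin{lemma}\label{lem:slack}
For every $r\geq 0$ there is an $\eps>0$ such that, for all $y\in[0,1]^A$, $V_r^\eps(y)\neq\emptyset$ implies $y\in\Cube_r$. In particular, $\Cube_{r+\eps}=\Cube_r$.
\end{lemma}

\begin{proof}
Let $y\notin\Cube_r$. Then $y\neq 0$, because $V_r(0)=\R^d$. Hence the nested sets $V_r^\eps(y)$, $\eps>0$, are compact. Their intersection $V_r(y)$ is empty, so one of them is empty. They depend on $y$ only through $F(y)$, and the cube has finitely many faces, so one $\eps$ works for all $y$. The last assertion holds because $V_{r+\eps}(y)\subseteq V_r^\eps(y)$.
\end{proof}

\subsection{Weak equivalence of Cov and Cube}

\begin{theorem}\label{thm:cube}
There is a continuous map $f:[0,1]^A\to\R^d$ that restricts to a homotopy equivalence $\Cube_{r,k}\to\Cov_{r,k}$ for all $r\geq0$ and $k\in\N$.
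\end{theorem}

\begin{proof}
\emph{The map $f$.} Let $v$ be a point of the grid $G:=\{0,\frac13,\frac23,1\}^A$. If $v$ lies in some $\Cube_r$, then by Lemma~\ref{lem:slack} there is a least such $r$, and we choose $c(v)\in V_r(v)$ for this $r$. Otherwise, we put $c(v):=0$. Thus $c(v)\in V_r(v)$ for every $r$ with $v\in\Cube_r$. Let $f$ be the multilinear interpolation of these values:
\[
f(y):=\sum_{v\in G}w_v(y)\,c(v),\qquad w_v(y):=\prod_{a\in A}\bigl[\,1-3|y_a-v_a|\,\bigr].
\]
The weights $w_v(y)$ are non-negative and sum to $1$.

Define $\theta(y)\in F(y)$ by $\theta(y)_a:=[3y_a-1]$. If $w_v(y)>0$, then $|y_a-v_a|<\frac13$ for all $a$, and so $v\in F(y)$ and $\theta(y)\in F(v)$. When $y\in\Cube_r$, the first of these gives $v\in\Cube_r$, and the second then gives $c(v)\in V_r(v)\subseteq V_r(\theta(y))$. By convexity,
\begin{equation}\label{eq:f}
f(y)\in V_r(\theta(y))\qquad\text{for all } y\in\Cube_r.
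\end{equation}
In particular, $f(y)$ is within distance $r$ of every site $a$ with $y_a=1$. Hence $f$ maps $\Cube_{r,k}$ into $\Cov_{r,k}$.

\medskip\noindent
\emph{The inverse $g$.} Fix $r$, and take $\eps$ from Lemma~\ref{lem:slack}. For $s\in[-\eps,r]$, define $g_s:\R^d\to[0,1]^A$ by
\[
g_s(x)_a:=\Bigl[\,1+\frac{s-\|x-a\|}{\eps}\,\Bigr].
\]
This coordinate equals $1$ exactly when $\|x-a\|\leq s$, and it is positive exactly when $\|x-a\|<s+\eps$. We claim that for all $u\in[0,1]^A$ and $s\in[-\eps,r]$,
\begin{equation}\label{eq:g}
x\in V_r(u)\quad\Longrightarrow\quad u\vee g_s(x)\in\Cube_r.
\end{equation}
Write $z:=u\vee g_s(x)$. By Lemma~\ref{lem:slack}, it suffices to check that $x\in V_r^\eps(z)$. Every site $b$ with $z_b<1$ satisfies both $u_b<1$ and $s<\|x-b\|$. Now let $z_a>0$. If $u_a>0$, then the required bounds on $\|x-a\|$ follow from $x\in V_r(u)$. If $u_a=0$, then $\|x-a\|<s+\eps$, and they follow from $s\leq r$ and $s<\|x-b\|$. This proves~\eqref{eq:g}. Taking $u=0$, we see that $g:=g_r$ maps $\Cov_{r,k}$ into $\Cube_{r,k}$.

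\medskip\noindent
\emph{The homotopy $f\circ g\simeq\mathrm{id}$.} Let $x\in\Cov_{r,k}$. Each site $a$ within distance $r$ of $x$ has $g(x)_a=1$, so by~\eqref{eq:f} it is also within distance $r$ of $f(g(x))$. Since balls are convex, the segment from $x$ to $f(g(x))$ lies in $\Cov_{r,k}$, and we take the straight-line homotopy.

\medskip\noindent
\emph{The homotopy $g\circ f\simeq\mathrm{id}$.} Let $y\in\Cube_{r,k}$. First move $y$ to $\theta(y)$ along a segment, which lies in $F(y)\subseteq\Cube_{r,k}$. Then follow the path
\[
s\longmapsto \theta(y)\vee g_s(f(y)),\qquad -\eps\leq s\leq r.
\]
This expression is continuous in $(y,s)$. It lies in $\Cube_r$ by~\eqref{eq:f} and~\eqref{eq:g}, and it has a coordinate $1$ wherever $y$ does, so it lies in $\Cube_{r,k}$. The path starts at $\theta(y)$, since $g_{-\eps}=0$. It ends at $g(f(y))$, since by~\eqref{eq:f} we have $g(f(y))_a=1$ whenever $\theta(y)_a>0$.
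\end{proof}

\section{The rhomboid bifiltration}

From here on, the sites are in general position. We use only the following consequence: the sites lying on any one $(d-1)$-sphere are affinely independent.

\subsection{The rhomboid tiling}\label{sec:tiling}

We recall the definitions of~\cite{CKLO,EO}. Consider the linear map
\[
L:\R^A\to\R^{d+1},\qquad L(y):=\sum_{a\in A}y_a\,(a,-1).
\]
For a $(d-1)$-sphere $S$ in $\R^d$, let $F_S$ be the face of the cube given by $y_a=1$ for the sites strictly inside $S$ and $y_a=0$ for the sites strictly outside $S$. The vertices of $F_S$, read as subsets of $A$, form the \emph{combinatorial rhomboid} $\rho_S$, and its geometric realization is $L(F_S)$. The \emph{rhomboid tiling} consists of all rhomboids that arise in this way. For a rhomboid $\rho$, let $k_\rho$ be the least cardinality of one of its vertices, and let $r_\rho$ be the infimum of the radii of the spheres $S$ with $\rho_S=\rho$. The space $\Rhomb_{r,k}\subset\R^{d+1}$ is the union of the geometric rhomboids with $r_\rho\leq r$ and $k_\rho\geq k$.

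The next lemma is essentially the known fact that the rhomboids form an embedded complex, filtered by $r_\rho$~\cite{CKLO,EO}. We include a proof to keep the argument self-contained.

\begin{lemma}\label{lem:coordinates}
For all $r$ and $k$, the map $L$ restricts to a homeomorphism $\Cube_{r,k}\to\Rhomb_{r,k}$.
\end{lemma}

\begin{proof}
For a sphere $S$ with center $x$ and radius $s$, write $\pi_S(p):=\|p-x\|^2-s^2$. We first show that $\Cube_{r,k}$ is the union of the faces $F_S$ whose rhomboid $\rho$ has $r_\rho\leq r$ and $k_\rho\geq k$.

Given such a face, we may choose $S$ of radius at most $r+\eps$, with $\eps$ as in Lemma~\ref{lem:slack}. The center of $S$ lies in $V_{r+\eps}(y)$ for all $y\in F_S$, so $F_S\subseteq\Cube_{r+\eps}=\Cube_r$. As $k_\rho$ sites are strictly inside $S$, we get $F_S\subseteq\Cube_{r,k}$.

Conversely, let $y\in\Cube_{r,k}$ and $x\in V_r(y)$. Let $S$ be the sphere centered at $x$ through the farthest site $a$ with $y_a>0$; its radius is at most $r$. (If no site $a\neq x$ has $y_a>0$, take instead an arbitrarily small sphere through $x$.) By~\eqref{eq:V}, we have $y\in F_S$. By general position, there is an affine function $h$ whose value at each site $a$ on $S$ is $-1$, $0$, or $1$ according as $y_a=1$, $0<y_a<1$, or $y_a=0$. For small $\delta>0$, we have $\pi_S+\delta h=\pi_{S'}$ for a sphere $S'$ with $F_{S'}=F(y)$, and the radius of $S'$ tends to that of $S$ as $\delta\to0$. So $F(y)$ is the face of a rhomboid $\rho$ with $r_\rho\leq r$ and $k_\rho\geq k$.

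Thus $L(\Cube_{r,k})=\Rhomb_{r,k}$. Since $\Cube_{r,k}$ is compact, it remains to show injectivity. Let $y\in F_S$ and $y'\in F_T$ have the same image, and put $z:=y-y'$. By the definition of these faces,
\[
z_a\pi_S(a)\leq 0\leq z_a\pi_T(a)\qquad\text{for all } a\in A.
\]
Since $L(z)=0$ and $\pi_S-\pi_T$ is affine, $\sum_a z_a\pi_S(a)=\sum_a z_a\pi_T(a)$. Hence all terms vanish. So $z$ is an affine dependence among the sites on $S$, and $z=0$.
\end{proof}

The maps $f$ and $L$ do not depend on $r$ or $k$, so their restrictions commute with the inclusions. Theorem~\ref{thm:cube} and Lemma~\ref{lem:coordinates} therefore give the main result.

\begin{theorem}\label{thm:main}
The map $f\circ L^{-1}:\Rhomb\to\Cov$ is an objectwise homotopy equivalence. In particular, $\Rhomb$ is weakly equivalent to $\Cov$.
\end{theorem}

\subsection{Slicing}\label{sec:slicing}

We now identify $\Rhomb$ with $\Cube$ by means of $L$, and call $|y|:=\sum_a y_a$ the \emph{depth} of $y$. The sliced bifiltration of~\cite{CKLO} is obtained by cutting the rhomboids at all integer depths and keeping the pieces of depth at least $k$. That is,
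\[
\SRhomb_{r,k}=\{y\in\Cube_r : |y|\geq k\},
\]
and its cells are the polytopes $\{y\in F: j\leq|y|\leq j+1\}$ and their faces, where $F\subseteq\Cube_r$ is a face of the cube and $j\geq k$ is an integer.

\begin{lemma}\label{lem:slicing}
The inclusion $\Rhomb\hookrightarrow\SRhomb$ is an objectwise homotopy equivalence.
\end{lemma}

\begin{proof}
For $1\leq t\leq n$, let $\eta_t(y)_a:=[t\,y_a]$. This homotopy starts at the identity, keeps $y$ in $F(y)$, and decreases no coordinate. It therefore preserves both $\SRhomb_{r,k}$ and $\Cube_{r,k}$. The coordinates of $y$ that are below $1/n$ sum to less than $1$, so if $|y|\geq k$, then at least $k$ coordinates are $1/n$ or more. Thus $\eta_n$ maps $\SRhomb_{r,k}$ into $\Cube_{r,k}$, and it is a homotopy inverse of the inclusion.
\end{proof}

\subsection{Comparison of S-Rhomb and S-Del}\label{sec:sdel}

For $Q\subseteq A$, the set $V_r(Q)$ is the order-$|Q|$ Voronoi region of $Q$, intersected with the balls of radius $r$ around the sites in $Q$. The simplices of the complex $\SDel_{r,k}$ of~\cite{CKLO} are the non-empty families $\sigma$ of subsets of $A$ such that $\bigcap_{Q\in\sigma}V_r(Q)\neq\emptyset$ and, for some $j\geq k$, every $Q\in\sigma$ has cardinality $j$ or $j+1$. Let $p$ be the map to $[0,1]^A$ that sends each vertex $Q$ to its indicator vector and is affine on each simplex.

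\begin{lemma}\label{lem:sdel}
The map $p$ is an objectwise homotopy equivalence $\SDel\to\SRhomb$.
\end{lemma}

\begin{proof}
The vertices of a cell of $\SRhomb_{r,k}$ are the vertices of the cube that it contains. Indeed, a point with a non-integer coordinate is not extreme: two such coordinates can be varied with constant sum, and if there is only one, then the depth is not an integer and that coordinate can be varied alone.

We claim that a non-empty family $\sigma$ is a simplex of $\SDel_{r,k}$ if and only if it is contained in a cell of $\SRhomb_{r,k}$. The ``if'' part follows from~\eqref{eq:face}. For the converse, let $x\in\bigcap_{Q\in\sigma}V_r(Q)$, and let $y$ be the average of the members of $\sigma$. Since $\sigma\subseteq F(y)$, it suffices to show that $x\in V_r(y)$. If $y_a>0$, then $a\in Q$ for some $Q\in\sigma$, so $\|x-a\|\leq r$. If moreover $y_b<1$, then $b\notin Q'$ for some $Q'\in\sigma$. Suppose that $\|x-b\|<\|x-a\|$. Then all sites of $Q'\cup\{b\}$ are strictly closer to $x$ than $a$ is, so they belong to $Q\setminus\{a\}$. This gives $|Q|\geq|Q'|+2$, a contradiction, and the claim follows.

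By the claim, $p$ maps $\SDel_{r,k}$ into $\SRhomb_{r,k}$. Define a map $q$ in the other direction by sending the average of the vertices of each cell to the barycenter of the simplex on the same vertices, and extending affinely over the barycentric subdivision. Then $p\circ q=\mathrm{id}$. Each point $w\in\SDel_{r,k}$ lies in the simplex spanned by the vertices of some cell, and $q(p(w))$ lies in the same simplex. So $q\circ p\simeq\mathrm{id}$ by a straight-line homotopy.
\end{proof}

Together with Theorem~\ref{thm:main}, the last two lemmas give the following.

\begin{theorem}
There are objectwise homotopy equivalences
\[
\Cov\longleftarrow\Rhomb\longrightarrow\SRhomb\longleftarrow\SDel,
\]
so all four bifiltrations are weakly equivalent.
\end{theorem}

\begin{remark}[Size]
As observed in~\cite{EO}, a rhomboid is determined by the signs of the $n$ affine functions $(x,t)\mapsto\|a\|^2-2\langle a,x\rangle+t$ at a point of $\R^{d+1}$. For fixed $d$, an arrangement of $n$ hyperplanes in $\R^{d+1}$ has $O(n^{d+1})$ faces~\cite{Edelsbrunner}, so there are $O(n^{d+1})$ rhomboids. Each has at most $2^{d+1}$ vertices, and by the proof of Lemma~\ref{lem:sdel}, every cell of $\SRhomb$ or $\SDel$ is spanned by vertices of one rhomboid. This recovers the bound $O(n^{d+1})$ of~\cite{CKLO} for all three models.
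\end{remark}

\section{Conclusion}

Once the rhomboid tiling is placed in the cube $[0,1]^A$, its equivalence with the multicover bifiltration is given by two formulas: interpolate the centers of smallest spheres, and blur the indicator function of a ball. General position is needed only to project the cubical complex injectively to $\R^{d+1}$ and to bound its size. By Theorem~\ref{thm:cube}, $\Cube$ is a model of $\Cov$ for every finite set of sites, although $m$ cospherical sites contribute a face of dimension $m$.

\end{document}
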